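\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sW}{\mathsf W}
\newcommand{\ot}{\otimes}
\newcommand{\oc}{\mathbin{\square}}
\newcommand{\os}{\mathbin{\lozenge}}
\newcommand{\Dsm}{\sD^{\mathsf{si}}(\cS\text{-}\mathsf{simod})}
\newcommand{\Dsc}{\sD^{\mathsf{si}}(\cS\text{-}\mathsf{sicntr})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cohom}{Cohom}
\DeclareMathOperator{\SemiHom}{SemiHom}
\DeclareMathOperator{\Cob}{Cob}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
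\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[The semimodule-semicontramodule correspondence]
{The semimodule-semicontramodule correspondence via mapping telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under the original hypotheses, of Positselski's
equivalence between the semiderived categories of semimodules and
semicontramodules over a semialgebra over a coring. The constructions of
adjusted semimodules and semicontramodules are replaced by one lemma about
triangulated categories, which lifts resolutions along a forgetful functor.
The same lemma yields the theorems on semiflat, semiprojective, and
semiinjective complexes that underlie the functors SemiTor and SemiExt.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A semialgebra $\cS$ over a coring $\cC$ over a ring $A$ has two kinds of left
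modules, called semimodules and semicontramodules. Their abelian categories
are quite different. The central result of Positselski's
monograph~\cite[6.3]{Pos} is that their semiderived categories are
nevertheless equivalent:
\[
 \mathbb R\Psi_\cS\colon \Dsm\simeq\Dsc\,:\!\mathbb L\Phi_\cS .
\]
We reprove this theorem. We also reprove the two results that are called the
main theorems for semimodules and semicontramodules in~\cite[2.6 and
4.6]{Pos}; these supply the resolutions defining SemiTor and SemiExt.

The difficulty is that the cobar construction, which resolves comodules, does
not carry a semiaction. In~\cite{Pos} this is overcome one object at a time.
A semimodule is embedded into the direct limit of an infinite sequence of
pushouts, and a semicontramodule is covered by an inverse limit
\cite[1.3.3 and 3.3.3]{Pos}. Four sublemmas, based on the vanishing of
$\varprojlim^1$, show that the limits are relatively coprojective or
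coinjective. These notions are then compared with relative injectivity and
projectivity. Finally, the functors $\Psi_\cS$ and $\Phi_\cS$ are obtained
from the associativity theory of the contratensor product
\cite[5.2, 6.1, and 6.2]{Pos}.

Our observation is that one need not resolve term by term. On the underlying
comodules and contramodules, $\Psi_\cS$ and $\Phi_\cS$ act as the
corresponding functors for $\cC$, and these respect homotopy equivalences. So
it is enough to replace a complex of semimodules by one whose underlying
complex is \emph{homotopy equivalent} to a good complex of comodules. This is
a formal matter. One takes a sequence of cones whose transition maps factor,
over $\cC$, through good complexes, and forms its telescope. Only cones and
countable sums are involved, so the same lemma applies to semicontramodules
in the opposite category, and no limits have to be analyzed. The adjoint
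functors, in turn, come from the Yoneda lemma.

Let us compare this with earlier work. The interleaving of two sequences
comes from \cite[Lemma~1.3.3]{Pos}; our lemma is a homotopy version of that
construction. Resolutions by telescopes go back to B\"okstedt and
Neeman~\cite{BN} and Keller~\cite{Kel}, and are a form of the small object
argument. For the related problem of lifting localizations to algebras over a
monad, see~\cite{CRT}. Over a coalgebra over a field, Positselski and
\v S\v tov\'\i\v cek interpret the correspondence as a tilting equivalence
\cite[Section~10.3]{PS1}, \cite[Example~6.10]{PS2}, taking the underived
correspondence as known. Our description of contramodules as functors follows
their point of view, and the projective semicontramodules used in~3.3 appear,
over a field, in \cite[Section~3.5]{Pos2}. The facts about corings in~1.3,
Section~2, and~3.1, the description of coprojective comodules in~3.2, and the
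formulas of~4.1 are from~\cite{Pos}. We include their proofs, and use no
result of~\cite{Pos} beyond the setting of its definitions. Over a general
coring, the proof in~\cite{Pos} is the only earlier one known to us.

The theorems are stated in Section~0. The telescope lemma is proved in
Section~1, and corings are treated in Section~2. The correspondence is
established in Section~3. Section~4, which is not needed for the
correspondence, deals with semiflat, semiprojective, and semiinjective
complexes. A statement is cited by the number of its subsection.

\setcounter{section}{-1}
\section{Preliminaries and Summary}

Modules of all kinds are left ones unless we say otherwise, and $\ot$ means
$\ot_A$. Triangulated subcategories are full and closed under isomorphisms.

\subsection{Corings and semialgebras}
Let $\cC$ be a coring over a ring $A$. \emph{Comodules} are coalgebras over
the comonad $\cC\ot-$ on $A$-modules, and \emph{contramodules} are algebras
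over the monad $\Hom_A(\cC,-)$. Their morphisms are denoted by $\Hom_\cC$ and
$\Hom^\cC$. For a right comodule $N$, a comodule $M$, and a contramodule $P$,
put
\begin{align*}
 N\oc M&=\ker(N\ot M\rightrightarrows N\ot\cC\ot M),\\
 \Cohom(M,P)&=\operatorname{coker}
 (\Hom_A(\cC\ot M,P)\rightrightarrows\Hom_A(M,P)).
\end{align*}
The counit splits these diagrams when one argument is \emph{coinduced}, like
$\cC\ot V$, or \emph{induced}, like $\Hom_A(\cC,V)$. This gives
\begin{equation}\label{split}
\begin{gathered}
 N\oc(\cC\ot V)=N\ot V,\qquad (V\ot\cC)\oc M=V\ot M,\\
 \Cohom(\cC\ot V,P)=\Hom_A(V,P),\\
 \Cohom(M,\Hom_A(\cC,V))=\Hom_A(M,V).
\end{gathered}
\end{equation}
One calls $M$ \emph{coflat} if $-\oc M$ is exact and \emph{coprojective} if
$\Cohom(M,-)$ is exact; one calls $P$ \emph{coinjective} if $\Cohom(-,P)$ is
exact.

A \emph{semialgebra} $\cS$ is a bicomodule with an associative multiplication
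$\cS\oc\cS\to\cS$ and a unit $\cC\to\cS$. We consider two sets of hypotheses.
\begin{itemize}
\item[(Fl)] On both sides, $\cC$ is $A$-flat and $\cS$ is coflat. The weak
homological dimension of $A$ is $d<\infty$.
\item[(Pr)] On the left, $\cC$ is $A$-projective and $\cS$ is coprojective.
On the right, $\cC$ is $A$-flat and $\cS$ is coflat. The left homological
dimension of $A$ is $d<\infty$.
\end{itemize}
\emph{Semimodules} are algebras over the monad $T=\cS\oc-$ on comodules, with
unit $\eta$ and multiplication $\mu$. Under (Pr), \emph{semicontramodules}
are coalgebras over the comonad $G=\Cohom(\cS,-)$ on contramodules. Their
morphisms are denoted by $\Hom_\cS$ and $\Hom^\cS$.

The functor $T$ is exact and preserves direct sums, while $G$ is exact and
preserves products. Hence all four categories are abelian. The functor $U$
forgetting the $\cS$-structure is exact. On semimodules it preserves direct
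sums and has the left adjoint $T$; on semicontramodules it preserves products
and has the right adjoint $G$.

\subsection{Semiderived categories}
In an abelian category with exact direct sums, the \emph{coacyclic} complexes
form the least triangulated subcategory of the homotopy category that is
closed under direct sums and contains the total complexes of short exact
sequences of complexes. \emph{Contraacyclic} complexes are defined in the
same way with products.

Let $\sK$, $\sH$, and $\sH^*$ be the homotopy categories of unbounded
complexes of comodules, semimodules, and semicontramodules. We call a complex
\emph{null} if its underlying complex of comodules is coacyclic, or its
underlying complex of contramodules is contraacyclic. A \emph{weak
equivalence} is a morphism with a null cone. For a triangulated subcategory
$\sH'$ of $\sH$ or $\sH^*$, let $\sD(\sH')$ be its Verdier quotient by its
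null objects. The \emph{semiderived categories} are
\[
 \Dsm=\sD(\sH),\qquad \Dsc=\sD(\sH^*).
\]
We say that $\sH'$ \emph{presents} the semiderived category if the natural
functor from $\sD(\sH')$ to that category is an equivalence.

\subsection{The correspondence}
A comodule $M$ is \emph{$\cC/A$-injective} if $\Hom_\cC(-,M)$ is exact on
short exact sequences of $A$-projective comodules. A contramodule $P$ is
\emph{$\cC/A$-projective} if $\Hom^\cC(P,-)$ is exact on short exact
sequences of $A$-injective contramodules. These terms apply to
semi(contra)modules through $U$.

For a semimodule $M$, the multiplication of $\cS$ makes
$\Psi_\cS M=\Hom_\cS(\cS,M)$ a semicontramodule; see~3.3. The left adjoint of
$\Psi_\cS$ is denoted by $\Phi_\cS$. In~\cite{Pos} it is written as a
contratensor product, a formula we shall not need.

\begin{thm}
Assume\/ \textup{(Pr)}.

\textup{(a)} The left adjoint\/ $\Phi_\cS$ exists. The functors\/ $\Psi_\cS$
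and\/ $\Phi_\cS$ restrict to mutually inverse equivalences between\/
$\cC/A$-injective semimodules and\/ $\cC/A$-projective semicontramodules.

\textup{(b)} The complexes of\/ $\cC/A$-injective semimodules present\/
$\Dsm$, and the complexes of\/ $\cC/A$-projective semicontramodules present\/
$\Dsc$.

\textup{(c)} Applied termwise to these complexes, $\Psi_\cS$ and\/ $\Phi_\cS$
induce mutually inverse triangulated equivalences\/ $\mathbb R\Psi_\cS$ and\/
$\mathbb L\Phi_\cS$ between the two semiderived categories.
\end{thm}

\subsection{Adjusted complexes}
For a right semimodule $N$, a semimodule $M$, and a semicontramodule $P$, put
\begin{align*}
 N\os M&=\operatorname{coker}(N\oc\cS\oc M\rightrightarrows N\oc M),\\
 \SemiHom(M,P)&=\ker(\Cohom(M,P)\rightrightarrows\Cohom(\cS\oc M,P)).
\end{align*}
The first is defined when $M$ is $A$-flat, and the second when $M$ is
$A$-projective or $P$ is $A$-injective; see~4.1. On complexes, $\oc$ and
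$\os$ are totalized by direct sums, and $\Cohom$ and $\SemiHom$ by products.

A $\cC$-coflat semimodule $M$ is \emph{semiflat} if $-\os M$ is exact. A
complex $M$ of $A$-flat semimodules is a \emph{semiflat complex} if $N\os M$
is acyclic for every null complex $N$. Replacing flatness by projectivity and
$-\os M$ by $\SemiHom(M,-)$ defines \emph{semiprojective} semimodules and
complexes. Replacing it by injectivity and using $\SemiHom(-,P)$ defines
\emph{semiinjective} semicontramodules and complexes.

\begin{thm}
Each of the following nine classes of complexes presents the corresponding
semiderived category:

\textup{(a)} under\/ \textup{(Fl)}, the semiflat complexes of $A$-flat, of\/
$\cC$-coflat, or of semiflat semimodules;

\textup{(b)} under\/ \textup{(Pr)}, the semiprojective complexes of
$A$-projective, of\/ $\cC$-coprojective, or of semiprojective semimodules;

\textup{(c)} under\/ \textup{(Pr)}, the semiinjective complexes of
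$A$-injective, of\/ $\cC$-coinjective, or of semiinjective semicontramodules.
\end{thm}

Since (Fl) is symmetric, part~(a) holds for right semimodules as well.

\subsection{Duality}
Assume (Pr). On the opposite of the category of $A$-modules, $\Hom_A(\cC,-)$
is a comonad, and $G$ is a monad on its coalgebras. This situation shares the
following properties with that of $\cC\ot-$ and $T$. The base category has
exact direct sums, enough projectives and injectives, and homological
dimension $d$. The comonad and the monad are exact and preserve direct sums.
The comonad preserves projectives; for $\Hom_A(\cC,-)$ this says that it
preserves injective modules, which holds because $\cC$ is right flat. The
word ``dually'' means that an argument is to be read in the opposite
categories, with the two situations interchanged.

\section{The Telescope Lemma}

\subsection{Main lemma}
Let $\sH$ and $\sK$ be any triangulated categories with countable direct
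sums. Let $U\colon\sH\to\sK$ be a triangulated functor that preserves these
sums and has a left adjoint $T$.

\begin{lem}
Let\/ $\sF\subset\sH'\subset\sH$ and\/ $\sR\subset\sK$ be triangulated
subcategories, with\/ $\sF$ and\/ $\sR$ closed under countable direct sums.
Suppose that for every $M\in\sH'$ there is a distinguished triangle
\[
 L\to UM\to R\to L[1],\qquad TL\in\sF,\quad R\in\sR.
\]
Then for every $M\in\sH'$ there is a distinguished triangle
\[
 F\to M\to J\to F[1],\qquad F\in\sF,\quad UJ\in\sR.
\]
\end{lem}

\begin{proof}
Put $M_0=M$. Given $M_n\in\sH'$, choose a triangle
$L_n\to UM_n\xrightarrow{a_n}R_n$ as in the hypothesis. Let
$s_n\colon M_n\to M_{n+1}$ be the map to the cone of the adjoint morphism
$TL_n\to M_n$. Then $M_{n+1}\in\sH'$. The composition
$L_n\to UM_n\to UM_{n+1}$ is adjoint to zero, so $Us_n=b_na_n$ for some
$b_n\colon R_n\to UM_{n+1}$.

Let $J$ be the telescope of this sequence, that is, the cone of the
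endomorphism $1-s$ of $\bigoplus M_n$. The maps $a_n$ and $b_n$ assemble into
$a\colon\bigoplus UM_n\to\bigoplus R_n$ and
$b\colon\bigoplus R_n\to\bigoplus UM_n$, and $UJ$ is the cone of $1-ba$.
Elementary row and column operations bring the matrix
$\left(\begin{smallmatrix}1&b\\a&1\end{smallmatrix}\right)$ both to
$(1-ba)\oplus1$ and to $1\oplus(1-ab)$. Hence $UJ$ is also the cone of the
endomorphism $1-ab$ of $\bigoplus R_n$, and $UJ\in\sR$.

By the octahedral axiom, the compositions $M\to M_n$ have cones $F_n\in\sF$.
They form a morphism from the constant sequence, whose telescope is $M$. The
$3\times3$ lemma \cite[Proposition~1.1.11]{BBD} now gives a morphism $M\to J$
whose cone is the cone of an endomorphism of $\bigoplus F_n$. This cone lies
in $\sF$.
\end{proof}

\subsection{Resolving subcategories}
Return to the notation of~0.2, and let $\sH''\subset\sH'$ be triangulated
subcategories of $\sH$ or $\sH^*$. We call $\sH''$ \emph{right resolving} in
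$\sH'$ if every object of $\sH'$ has a weak equivalence to an object of
$\sH''$, and \emph{left resolving} if every object has one from an object of
$\sH''$. In either case $\sD(\sH'')\to\sD(\sH')$ is an equivalence, since the
vertex of any fraction can be moved into $\sH''$
\cite[Corollary~7.2.2]{KS}.

We apply Lemma~1.1 in two ways. When $\sF$ consists of null complexes, it
gives a right resolution $M\to J$. When $\sR$ consists of null complexes, it
gives a left resolution $F\to M$.

\subsection{Coacyclic complexes}
Consider abelian categories with exact direct sums.

\begin{lem}
\textup{(a)} Exact functors preserving direct sums preserve coacyclicity.

\textup{(b)} The direct sum total complex of an exact sequence of complexes\/
$0\to X^0\to X^1\to\cdots$ is coacyclic.

\textup{(c)} A coacyclic complex of injective objects is contractible.
\end{lem}

\begin{proof}
Part~(a) is immediate. For~(b), note that if two terms of a short exact
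sequence of complexes are coacyclic, then so is the third. Let $Y$ be the
total complex, and let $Y_n$ be that of the truncation
$X^0\to\dots\to X^{n-1}\to\ker(X^n\to X^{n+1})$. The quotients $Y_{n+1}/Y_n$
are contractible, so every $Y_n$ is coacyclic. The truncations stabilize in
each column, so there is an exact sequence
$0\to\bigoplus Y_n\to\bigoplus Y_n\to Y\to0$. Thus $Y$ is coacyclic.

For~(c), let $J$ be a complex of injectives. The functor $\Hom(-,J)$ is exact
on short exact sequences of complexes and takes sums to products. Hence
$\Hom(Z,J)$ is acyclic for all coacyclic $Z$. Take $Z=J$.
\end{proof}

We also use the following remark and its dual. Suppose that every object
embeds into an object of a class $\cX$ closed under finite sums. Then every
complex $X$ embeds into a complex over $\cX$: choose embeddings
$X^n\to J^n$, and use the contractible complex with the terms
$J^n\oplus J^{n+1}$.

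\section{Comodules and Contramodules}

\subsection{Standard resolutions}
Assume (Fl) or (Pr). For a complex of comodules $X$, let $\Cob X$ be the
direct sum total complex of the cobar construction
$\cC\ot X\to\cC\ot\cC\ot X\to\cdots$. Its terms are coinduced, and
$X\to\Cob X$ is a weak equivalence by Lemma~1.3(b).

\begin{lem}
Under\/ \textup{(Fl)}, every comodule is a quotient of an $A$-flat one, and
every complex of comodules receives a weak equivalence from a complex of
$A$-flat ones. Under\/ \textup{(Pr)}, the same holds with ``projective'' for
``flat'', and dually for contramodules.
\end{lem}

\begin{proof}
Let $M$ be a comodule of flat (projective) dimension at most $n\ge1$ over
$A$. Choose a surjection $E\to M$ from a projective $A$-module, and let
$M'\subset\cC\ot E$ be the preimage of $M\subset\cC\ot M$. Then $M'$ maps
onto $M$. The quotient $(\cC\ot E)/M'=(\cC\ot M)/M$ is an $A$-module direct
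summand of $\cC\ot M$, so it has dimension at most $n$. As $\cC\ot E$ is flat
(projective), $M'$ has dimension at most $n-1$. Induction proves the first
assertion.

By~1.3, any complex now has a left resolution by complexes of $A$-flat
($A$-projective) comodules. Truncate it at length $d$ and take the total
complex.
\end{proof}

\subsection{The adjoint functors for a coring}
From here to the end of Section~3, assume (Pr). There are adjunctions
\[
 \Hom_\cC(M,\cC\ot V)=\Hom_A(M,V),\qquad
 \Hom^\cC(\Hom_A(\cC,V),P)=\Hom_A(V,P).
\]
So there are enough injective comodules, and they are the summands of the
comodules coinduced from injective modules. The dual statement holds for
projective contramodules.

Let $\Psi M=\Hom_\cC(\cC,M)$, a subcontramodule of $\Hom_A(\cC,M)$. Then
$\Psi(\cC\ot V)=\Hom_A(\cC,V)$, and
\[
 \Hom^\cC(\Hom_A(\cC,V),\Psi M)=\Hom_A(V,\Psi M)=\Hom_\cC(\cC\ot V,M).
\]
Thus the left adjoint $\Phi$ of $\Psi$ is defined on induced contramodules.
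Every contramodule is the cokernel of a map between these, so $\Phi$ is
defined everywhere. The formulas show that $\Psi$ and $\Phi$ are mutually
inverse on summands of coinduced comodules and of induced contramodules; this
is the equivalence of Kleisli categories (cf.~\cite{BBW}). In particular,
projective contramodules correspond to the class $\cL$ of summands of direct
sums of copies of $\cC$.

\subsection{Relative injectivity and projectivity}
Let $\cI$ be the class of $\cC/A$-injective comodules and $\cP$ the class of
$\cC/A$-projective contramodules. By the adjunctions above, they contain the
summands of coinduced comodules and of induced contramodules, respectively.

\begin{prop}
\textup{(a)} The functors\/ $\Psi$ and\/ $\Phi$ are mutually inverse
equivalences between\/ $\cI$ and\/ $\cP$.

\textup{(b)} A complex $X$ over\/ $\cI$ is null if and only if\/ $\Psi X$ is
null.

\textup{(c)} Every complex over\/ $\cI$ receives a weak equivalence from a
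complex over\/ $\cL$.
\end{prop}

\begin{proof}
We claim that $M\in\cI$ if and only if $\Ext_\cC^i(L,M)=0$ for all
$A$-projective comodules $L$ and all $i>0$. The ``if'' part is clear.
Conversely, a class in $\Ext^i_\cC(L,M)$ vanishes on some $L'$ mapping onto
$L$, and by Lemma~2.1 we may take $L'$ to be $A$-projective. The kernel $L''$
is then $A$-projective, and our class comes from $\Ext^{i-1}_\cC(L'',M)$. It
vanishes by the definition of $\cI$ if $i=1$, and by induction if $i>1$.

It follows that $\cI$ is closed under cokernels of monomorphisms, and that
$\Psi$ is exact on short exact sequences in $\cI$. Objects of $\cI$ have
injective dimension at most $d$, since every comodule has an $A$-projective
resolution of length $d$. The dual assertions hold for $\cP$. Here the
exactness of $\Phi$ follows from $\Hom_\cC(\Phi P,J)=\Hom^\cC(P,\Psi J)$,
because $\Psi J$ is $A$-injective for every injective comodule $J$.

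Consequently, for complexes $X$ over $\cI$ and $Y$ over $\cP$ there are exact
sequences
\[
 0\to X\to J_0\to\dots\to J_d\to0,\qquad
 0\to Q_d\to\dots\to Q_0\to Y\to0,
\]
where the $J_i$ are complexes of injective comodules and the $Q_i$ are
complexes of projective contramodules. The first stays exact under $\Psi$,
and the second under $\Phi$.

(a) The $\Psi J_i$ have terms in $\cP$, which is closed under kernels of
epimorphisms. So $\Psi X$ and all the kernels in $\Psi J_\bullet$ have terms
in $\cP$, and the first sequence stays exact under $\Phi\Psi$. Since
$\Phi\Psi J_i=J_i$, we get $\Phi\Psi X=X$. Dually, $\Phi Y$ has terms in
$\cI$ and $\Psi\Phi Y=Y$.

(b) Let $J$ be the total complex of $J_\bullet$. Both $X\to J$ and
$\Psi X\to\Psi J$ are weak equivalences. If $X$ is null, then $J$ is
contractible by Lemma~1.3(c). Hence so is $\Psi J$, and $\Psi X$ is null. The
converse is dual.

(c) Take $Y=\Psi X$ and the total complex of $\Phi Q_\bullet$.
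\end{proof}

\section{The Correspondence for Semialgebras}

\subsection{Associativity}
By~\eqref{split}, the coprojective comodule $\cS$ is a projective left
$A$-module.

\begin{lem}
If $L$ is an $A$-projective comodule, then so is $TL$, and\/
$\Cohom(TL,P)=\Cohom(L,GP)$ naturally in $L$ and in the contramodule $P$.
\end{lem}

\begin{proof}
Applying $T$ to the cobar resolution of $L$ gives an exact sequence
\begin{equation}\label{cobar}
 0\to TL\to\cS\ot L\to\cS\ot\cC\ot L\to\cdots
\end{equation}
whose terms after the first are $A$-projective. Every kernel is thus a $d$-th
syzygy, so $TL$ is $A$-projective and the sequence splits over $A$. Both
groups in question are the quotient of $\Hom_A(\cS\ot L,P)$ by the images of
the two difference maps from $\Hom_A(\cC\ot\cS\ot L,P)$ and
$\Hom_A(\cS\ot\cC\ot L,P)$. For the first group this follows from the
splitting, and for the second from the projectivity of $L$ and $\cC\ot L$.
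\end{proof}

For $L=\cS$, this is the identification that defines the comultiplication
of~$G$.

\subsection{Contramodules as functors}
For a contramodule $P$ and $L\in\cL$, write $P(L)=\Cohom(L,P)$. This is a
contravariant functor on $\cL$ taking sums to products, and $P(\cC)=P$.

\begin{lem}
\textup{(a)} For a coprojective comodule $L$ and any comodule $M$, there is a
natural isomorphism\/ $\Cohom(L,\Psi M)=\Hom_\cC(L,M)$.

\textup{(b)} The coprojective comodules are exactly the objects of\/ $\cL$.
In particular, $T\cL\subset\cL$.

\textup{(c)} The functor $P\mapsto P(-)$ is exact and fully faithful.
\end{lem}

\begin{proof}
(a) Restriction along the coaction maps
$\Hom_A(L,\Psi M)=\Hom_\cC(\cC\ot L,M)$ to $\Hom_\cC(L,M)$, and factors
through $\Cohom(L,\Psi M)$. For $M=\cC\ot V$ the resulting map is an
isomorphism by~\eqref{split}, both sides being $\Hom_A(L,V)$. Both sides are
left exact in $M$, and every $M$ is the kernel of a map of coinduced
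comodules.

(b) Objects of $\cL$ are coprojective by~\eqref{split}. Let $L$ be
coprojective, and let $f\colon L'\to L$ be the evaluation map from the sum of
copies of $\cC$ indexed by $\Hom_\cC(\cC,L)$. Then $\Psi f$ is surjective.
By~(a) and coprojectivity, $\Hom_\cC(L,L')\to\Hom_\cC(L,L)$ is surjective, so
$f$ splits. Finally, $T$ preserves sums and $T\cC=\cS$ is coprojective.

(c) Exactness follows from~(b). If $P=\Hom_A(\cC,E)$ with $E$ projective,
then $P(-)$ is represented by $\cC\ot E$, according to~(a). So the natural
transformations $P(-)\to Q(-)$ form the group
$Q(\cC\ot E)=\Hom_A(E,Q)=\Hom^\cC(P,Q)$. Any $P$ is the cokernel of a map
between contramodules of this form.
\end{proof}

By Lemma~3.1 we have $(GP)(L)=P(TL)$. A semicontramodule is therefore the
same thing as a contramodule $P$ with natural maps $p_L\colon P(L)\to P(TL)$
such that
\begin{equation}\label{axioms}
 \eta_L^*\,p_L=1,\qquad p_{TL}\,p_L=\mu_L^*\,p_L .
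\end{equation}
Indeed, for $L=\cC$ these are the defining equations, and they extend to sums
of copies of $\cC$ and to their summands.

\subsection{The adjoint functors for a semialgebra}
Let $M$ be a semimodule with the semiaction $n\colon TM\to M$. Define
\[
 p_L\colon\Hom_\cC(L,M)\to\Hom_\cC(TL,M),\qquad f\mapsto n\circ Tf.
\]
The equations~\eqref{axioms} follow from $n\circ\eta=1$ and
$n\circ Tn=n\circ\mu$. So $\Psi UM$ is a semicontramodule. This is the object
$\Psi_\cS M$, as $\Hom_\cC(\cC,M)=\Hom_\cS(\cS,M)$.

\begin{prop}
The functor\/ $\Psi_\cS$ has a left adjoint\/ $\Phi_\cS$. One has
$U\Psi_\cS=\Psi U$ and $U\Phi_\cS\simeq\Phi U$, and $U$ takes the unit and
counit of\/ $(\Phi_\cS,\Psi_\cS)$ to those of\/ $(\Phi,\Psi)$.
\end{prop}

\begin{proof}
Let $L\in\cL$, and let $P$ be a semicontramodule. Since $TL\in\cL$, the
Yoneda lemma identifies contramodule maps $\Psi TL\to P$ with elements
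$x\in P(TL)$. Such a map commutes with $p$ if and only if
$p_{TL}x=\mu_L^*x$. By~\eqref{axioms}, this holds for $x=p_Ly$ with any
$y\in P(L)$, and then $y=\eta_L^*x$. Conversely, applying $(T\eta_L)^*$ to
$p_{TL}x=\mu_L^*x$ gives $p_L\eta_L^*x=x$. Thus
\begin{equation}\label{free}
 \Hom^\cS(\Psi_\cS TL,P)=P(L).
\end{equation}
Taking for $L$ the sum of copies of $\cC$ indexed by the elements of $P$, we
see that $P$ is a quotient of some $\Psi_\cS TL$. So every $P$ is the
cokernel of a map between such objects.

For $P=\Psi_\cS M$, formula~\eqref{free} says that
\[
 \Hom^\cS(\Psi_\cS TL,\Psi_\cS M)=\Hom_\cC(L,M)=\Hom_\cS(TL,M).
\]
Hence $\Phi_\cS$ is defined on $\Psi_\cS TL$, with the value $TL$ and the
identity map as the unit. Passing to cokernels defines it everywhere.

Let $\beta\colon\Phi UP\to U\Phi_\cS P$ be adjoint to the image under $U$ of
the unit $P\to\Psi_\cS\Phi_\cS P$. For $P=\Psi_\cS TL$, this is the counit
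$\Phi\Psi TL\to TL$, which is invertible because $TL\in\cL$. Both sides are
right exact in $P$, so $\beta$ is always invertible. It identifies the units
by construction, and hence the counits by the triangle identities.
\end{proof}

\subsection{Proof of the correspondence}
For a class $\cX$ of comodules closed under finite sums, let
$\sK(\cX)\subset\sK$ consist of the complexes homotopy equivalent to
complexes over $\cX$. Put $\sH(\cX)=U^{-1}\sK(\cX)$. Define $\sH^*(\cX)$
similarly for a class of contramodules.

\begin{proof}[Proof of Theorem~0.3]
Part~(a) follows from Propositions~2.3(a) and~3.3, since $U$ reflects
isomorphisms.

Apply Lemma~1.1 with $\sH'=\sH$, with the null complexes as $\sF$, and with
$\sR=\sK(\text{coinduced comodules})$. The required triangle is
$L\to UM\to\Cob UM$. Here $L$ is null, so $TL$ is null by Lemma~1.3(a). We
conclude that $\sH(\cI)$ is right resolving in $\sH$. Dually, $\sH^*(\cP)$ is
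left resolving in $\sH^*$. These two categories therefore present the
semiderived categories.

By Propositions~2.3(a--b) and~3.3, the functors $\Psi_\cS$ and $\Phi_\cS$
take $\sH(\cI)$ and $\sH^*(\cP)$ into each other and preserve their null
objects. On these categories the unit and counit become homotopy equivalences
after applying $U$, so they are weak equivalences. We obtain mutually inverse
equivalences
\[
 \Dsm\simeq\sD(\sH(\cI))\simeq\sD(\sH^*(\cP))\simeq\Dsc.
\]

It is left to pass to the termwise conditions. Let $\sG\subset\sH(\cI)$ and
$\sG^*\subset\sH^*(\cP)$ be the two categories in part~(b). Apply Lemma~1.1
with $\sH'=\sH(\cI)$ and with the null complexes as $\sR$. For $\sF$ take the
complexes homotopy equivalent to complexes of $\cC$-coprojective semimodules.
The hypothesis holds by Proposition~2.3(c) and Lemma~3.2(b). As
$\cL\subset\cI$, it follows that $\sG$ is left resolving in $\sH(\cI)$. Now
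consider the commutative square
\[
\begin{array}{ccc}
 \sD(\sG)&\longrightarrow&\sD(\sH(\cI))\\
 {\scriptstyle\Psi_\cS}\big\downarrow&&\big\downarrow{\scriptstyle\Psi_\cS}\\
 \sD(\sG^*)&\longrightarrow&\sD(\sH^*(\cP)).
\end{array}
\]
The top and right arrows have been shown to be equivalences. The left arrow
is one by part~(a) and Proposition~2.3(b). Hence so is the bottom arrow, and
(b) and~(c) are proved.
\end{proof}

\begin{rmk}
Since $\sH(\cI)$ is right resolving and $\Psi_\cS$ preserves weak
equivalences in it, the equivalence obtained is the right derived functor of
$\Psi_\cS$ in the usual universal sense. Its inverse is likewise the left
derived functor of $\Phi_\cS$.
\end{rmk}

\section{Semiflat, Semiprojective, and Semiinjective Complexes}

We use the language of case~(a) of Theorem~0.4. In case~(b), read
``projective'' for ``flat''. In case~(c), read ``injective'' for ``flat'' and
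pass to the opposite categories, so that $G$ plays the part of $T$.

\subsection{Induced complexes}
By~\eqref{split}, coflat comodules are $A$-flat, and comodules coinduced from
flat modules are coflat. All the flatness conditions of~0.1 and~0.4, on
objects and on complexes, are stable under direct sums.

\begin{lem}
\textup{(a)} The functor $T$ preserves $A$-flat comodules and coflat
comodules.

\textup{(b)} If $L$ is a complex of coflat comodules, then $TL$ is a semiflat
complex of semiflat semimodules.

\textup{(c)} If $M$ is a semiflat complex of $A$-flat semimodules, then so is
$TUM$.
\end{lem}

\begin{proof}
Let $L$ be $A$-flat. The terms of~\eqref{cobar} after the first are flat.
Hence all the kernels, including $TL$, are flat, and the sequence stays exact
under any functor $V\ot-$. This fact and the flatness of $L$ and $\cC\ot L$
show that, for a right comodule $N$,
\[
 N\oc TL=(N\oc\cS)\oc L
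\]
as submodules of $N\ot\cS\ot L$: each is the intersection of
$N\oc(\cS\ot L)$ with $(N\ot\cS)\oc L$. So $TL$ is coflat if $L$ is, which
proves~(a).

These identifications are compatible with the embeddings into tensor
products, so they are coherent. The unit of $\cS$ therefore splits the
coequalizers defining the left-hand sides of
\begin{equation}\label{semi}
 N\os TL=N\oc L,\qquad (N\oc\cS)\os M=N\oc M,
\end{equation}
where $N$ is a right semimodule and $M$ is an $A$-flat semimodule.

If $L$ is a complex of coflat comodules, then $-\oc L$ is exact on short
exact sequences of complexes and commutes with cones and sums. It therefore
takes null complexes to acyclic ones, and the first formula gives~(b). The
two formulas together give $N\os TUM=(N\oc\cS)\os M$. Since $N\oc\cS$ is null
whenever $N$ is, (c) follows.

In the projective case the associativity is Lemma~3.1. In the injective case,
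apply $G$ to the bar resolution of an $A$-injective contramodule $Q$. This
gives an exact sequence
\[
 \cdots\to\Hom_A(\cC\ot\cS,Q)\to\Hom_A(\cS,Q)\to GQ\to0,
\]
whose terms before the last are injective, as $\cC$ and $\cS$ are right flat.
So $GQ$ is $A$-injective and the sequence splits over $A$. For any comodule
$L$, both $\Cohom(TL,Q)$ and $\Cohom(L,GQ)$ are then the quotient of
$\Hom_A(\cS\ot L,Q)$ described in~3.1. For the former this follows from the
injectivity of $Q$ and $\Hom_A(\cC,Q)$, and for the latter from the
splitting. In both cases the formulas~\eqref{semi} are replaced by the split
equalizers
\[
 \SemiHom(TL,P)=\Cohom(L,P),\qquad \SemiHom(M,GQ)=\Cohom(M,Q),
\]
and the rest of the argument is unchanged.
\end{proof}

\subsection{Proof of the theorem on adjusted complexes}
Put $\sH_1=\sH(A\text{-flat})$ and $\sH_2=\sH(\text{coflat})$, so that
$\sH_2\subset\sH_1$. Let $\sW\subset\sH_1$ be the closure under homotopy
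equivalence of one of the three classes in question. All three of these
categories are triangulated and closed under direct sums. By Lemma~4.1,
$\sW$ contains $TL$ for every $L\in\sK(\text{coflat})$, and it contains $TUM$
for every $M\in\sW$.

\begin{proof}[Proof of Theorem~0.4]
We use Lemma~1.1 three times.

First take $\sH'=\sH$, $\sF=\sH_1$, and the null complexes as $\sR$. The
hypothesis holds by Lemmas~2.1 and~4.1(a). So $\sH_1$ is left resolving in
$\sH$.

Next let $\sH'$ be either $\sH_1$ or $\sW$. Let $\sF$ consist of the null
objects of $\sH'$, and put $\sR=\sK(\text{coflat})$. For $M\in\sH'$, choose a
complex $X$ of $A$-flat comodules homotopy equivalent to $UM$, and consider
the triangle $L\to X\to\Cob X$. The terms of $\Cob X$ are coflat. Both $TX$
and $T\Cob X$ lie in $\sH'$, and $L$ is null, so $TL\in\sF$. Thus $\sH_2$ is
right resolving in $\sH_1$, and $\sW\cap\sH_2$ is right resolving in $\sW$.

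Finally take $\sH'=\sH_2$, $\sF=\sW\cap\sH_2$, and $\sR=0$, with $L=UM$. This
shows that $\sW\cap\sH_2$ is left resolving in $\sH_2$.

By~1.2, each of the inclusions
\[
 \sW\ \supset\ \sW\cap\sH_2\ \subset\ \sH_2\ \subset\ \sH_1\ \subset\ \sH
\]
induces an equivalence of the quotient categories. Hence so does the
inclusion $\sW\subset\sH$.
\end{proof}

\end{document}
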